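\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bfseries A short proof of the Li--Wang--Guo conjectures on the
largest (signless) Laplacian eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho_\alpha(G)$ denote the largest eigenvalue of $D(G)+\alpha A(G)$, where
$|\alpha|\le1$, and let $H_v^t$ be a graph $H$ with $t$ new leaves at its
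vertex $v$. Chen, Li and Lv (2026) showed that
$\rho_\alpha(G)\le\max_{v\in V(H)}\rho_\alpha(H_v^t)$ whenever $H$ is an induced
subgraph of $G$ with at least one vertex and $t=e(G)-e(H)$. This settled two
conjectures of Li, Wang and Guo. We give a half-page proof that treats all
$\alpha$, $H$ and $t$ at once and uses no resolvents, Schur complements or
eigenvalue computations. The argument also recovers the equality cases, and it
applies to any decomposition of $G$ into subgraphs that pairwise share at most
one vertex.
\end{abstract}

\section{Introduction}\label{sec-1}

Throughout, a graph is finite and undirected and has no loops or multiple
edges. The symbols $V(G)$, $E(G)$, $e(G)$ and $\Delta(G)$ stand for the vertex
set, edge set, number of edges and maximum degree of a graph $G$, and $d_G(v)$
is the degree of a vertex $v$. As usual, $K_k$ is the complete graph on $k$
vertices and $K_{1,k}$ is the star with $k$ leaves.

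Given the adjacency matrix $A(G)$ and the diagonal matrix $D(G)$ of degrees,
put $M_\alpha(G)=D(G)+\alpha A(G)$ for $-1\le\alpha\le1$, and write
$\rho_\alpha(G)$ for its spectral radius. The values $\alpha=-1$ and $\alpha=1$
give the Laplacian and the signless Laplacian, with spectral radii
$\mu(G)=\rho_{-1}(G)$ and $q(G)=\rho_1(G)$. Both matrices are treated in the
book of Brouwer and Haemers~\cite{BH}.

Joining a vertex $v$ of a graph $H$ to $t\ge0$ new vertices produces a graph
denoted by $H_v^t$. Li, Wang and Guo~\cite{LWG} predicted that graphs of this
form are extremal when the size and an induced subgraph are prescribed.

\begin{conjecture}[\cite{LWG}, Conjecture 1]\label{conj-q}
If $H$ is an induced subgraph of $G$ with at least one vertex, then some
$v\in V(H)$ satisfies $q(G)\le q(H_v^t)$, where $t=e(G)-e(H)$.
\end{conjecture}

\begin{conjecture}[\cite{LWG}, Conjecture 2]\label{conj-mu}
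Under the same hypotheses, some $v\in V(H)$ satisfies $\mu(G)\le\mu(H_v^t)$.
\end{conjecture}

As reported in~\cite{CLL}, the proposers verified both statements when $H$ is a
path, a cycle or a complete graph, and the first one when
$e(G)\ge3(e(H)-\Delta(H))+3$. Chen, Li and Lv~\cite{CLL} then settled both
through the theorem below. Their proof, the only earlier one known to us,
bounds the entries of a resolvent of $M_\alpha(H)$ by a Schur complement
argument. It then reduces the problem to the eigenvalues of a $2\times2$
matrix, with $t=0$ and $\alpha=0$ handled separately. The purpose of this paper
is to give a direct proof that needs none of these steps.

\begin{theorem}[\cite{CLL}, Theorem 1.3]\label{thm-main}
Suppose that $|\alpha|\le1$, that $H$ is an induced subgraph of $G$ with at
least one vertex, and that $t=e(G)-e(H)$. Then
\begin{equation}\label{e-main}
\rho_\alpha(G)\le\max_{v\in V(H)}\rho_\alpha(H_v^t).
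\end{equation}
\end{theorem}

The two ends of the range of $\alpha$ give the original statements.

\begin{corollary}[\cite{CLL}, Corollary 1.4]
Conjectures~\ref{conj-q} and~\ref{conj-mu} are true.
\end{corollary}

Our proof is a single chain of inequalities. Examining when it is tight also
gives a shorter route to the extremal graphs.

\begin{theorem}[\cite{CLL}, Theorem 1.5]\label{thm-eq}
In Theorem~\ref{thm-main}, assume further that $e(H)\ge1$ and $t\ge1$. The two
sides of~\eqref{e-main} are equal exactly when, after deleting the isolated
vertices of $G$ that lie outside $H$, one of the following occurs.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $G=H_v^t$ for a vertex $v$ attaining the maximum in~\eqref{e-main}.
\item $\alpha=1$, $t=2$, $\Delta(H)=1$, and $G$ consists of $H$ and one new
vertex joined to the two vertices of a $K_2$ component of $H$.
\end{enumerate}
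\end{theorem}

\begin{remark}
Several ingredients come from earlier work. Studying a Laplacian $BB\T$ through
$B\T B$ goes back to Anderson and Morley~\cite{AM}. Moving edges towards a large
entry of an extremal vector is a standard device; see Hong and Zhang~\cite{HZ}.
Chen, Li and Lv factor the contribution of the edges outside $H$, and they use
estimate~\eqref{e-pair} below for two such
edges~\cite[proof of Theorem~1.3, Claim~2]{CLL}. The new step is to factor
$M_\alpha(H)$ as well and to treat all of $H$ like one more edge. The resulting
upper bound is then exactly a Rayleigh quotient associated with some $H_v^t$, so
nothing remains to be estimated. For Theorem~\ref{thm-eq} we keep the outline
of~\cite{CLL}: the added edges pairwise intersect, and two attachment vertices
force two columns of $M_\alpha(H)$ to agree up to sign.
\end{remark}

Section~\ref{sec-2} recalls the linear algebra we need, and Section~\ref{sec-3}
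contains the two proofs. In Section~\ref{sec-4} the added edges are replaced by
larger subgraphs.

\section{Preliminaries}\label{sec-2}

Vectors are real, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean
inner product and norm, $\mb x(u)$ is the entry of $\mb x$ at $u$, and $\mb e_u$
is the unit coordinate vector at $u$. The identity and all-ones matrices are $I$
and $J$. The following textbook fact is the Rayleigh principle for $B\T B$,
which has the same largest eigenvalue as $BB\T$.

\begin{lemma}[\cite{HJ}]\label{lem}
If $B$ is a real matrix and $\rho$ is the largest eigenvalue of $BB\T$, then
$\rho=\max_{\|\mb y\|=1}\|B\mb y\|^2$. Every unit vector $\mb y$ attaining this
maximum satisfies $B\T B\mb y=\rho\mb y$.
\end{lemma}

For any graph $F$ and $|\alpha|\le1$, each term of
\[
\mb x\T M_\alpha(F)\mb x
=\sum_{uv\in E(F)}\bigl(\mb x(u)^2+\mb x(v)^2+2\alpha\,\mb x(u)\mb x(v)\bigr)
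\]
is nonnegative. So $M_\alpha(F)$ is positive semidefinite, it has a real
symmetric square root, and $\rho_\alpha(F)$ is its largest eigenvalue. The same
formula shows that $\rho_\alpha$ does not increase on passing to a subgraph.

For the equality cases we also need $q(K_3)=4$ and $q(K_{1,k})=k+1$. These hold
because $M_1(K_3)=I+J$, and because the vertex--edge incidence matrix $N$ of
$K_{1,k}$ satisfies $NN\T=M_1(K_{1,k})$ and $N\T N=I+J$.

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-eq}}\label{sec-3}

We cut $G$ into pieces, give each piece a vector, and glue the pieces together
again at the vertices where these vectors are largest in absolute value.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G_0=H$, and let $G_1,\ldots,G_t$ be the remaining edges of $G$, each viewed
as a subgraph on two vertices. Call $G_0,\ldots,G_t$ the \emph{pieces}. As $H$
is induced, two distinct pieces share at most one vertex.

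Put $M_i=M_\alpha(G_i)$, and let $B_i$ be $M_i^{1/2}$ with a zero row added for
each vertex of $G$ outside $G_i$. The pieces partition $E(G)$, so
$B=(B_0\ \cdots\ B_t)$ satisfies $BB\T=\sum_iB_iB_i\T=M_\alpha(G)$. By
Lemma~\ref{lem}, there is a unit vector $\mb y$, with blocks
$\mb y_0,\ldots,\mb y_t$, such that $\|B\mb y\|^2=\rho_\alpha(G)$. Let
$\mb x_i=M_i^{1/2}\mb y_i\in\mathbb R^{V(G_i)}$ and $s_i=\max_u|\mb x_i(u)|$.
Regarding each $\mb x_i$ as zero outside its piece, we have
$B\mb y=\sum_i\mb x_i$. Since two pieces share at most one vertex,
\begin{equation}\label{e-pair}
\langle\mb x_i,\mb x_j\rangle\le s_is_j\qquad(i\ne j).
\end{equation}

Choose $v_i\in V(G_i)$ and $\eps_i\in\{1,-1\}$ with $\eps_i\mb x_i(v_i)=s_i$.
Take disjoint copies of the pieces and identify $v_0,\ldots,v_t$. The resulting
graph is $H_{v_0}^t$. Build a matrix $C$ for this graph as $B$ was built for
$G$, but from the blocks $\eps_iM_i^{1/2}$. Then $CC\T=M_\alpha(H_{v_0}^t)$, and
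$C\mb y$ is the sum of the vectors $\eps_i\mb x_i$, placed on the copies of the
pieces. The $i$th and $j$th copies meet only in the identified vertex, where
these vectors take the values $s_i$ and $s_j$. Therefore, by~\eqref{e-pair} and
Lemma~\ref{lem},
\begin{equation}\label{e-chain}
\rho_\alpha(G)=\|B\mb y\|^2
\le\sum_i\|\mb x_i\|^2+2\sum_{i<j}s_is_j
=\|C\mb y\|^2\le\rho_\alpha(H_{v_0}^t),
\end{equation}
which gives~\eqref{e-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-eq}]
Deleting isolated vertices outside $H$ changes neither side of~\eqref{e-main},
so we assume that there are none.

\medskip
\noindent\textbf{Necessity.}
Let both sides of~\eqref{e-main} equal $\rho$, and fix $\mb y$, $\mb x_i$ and
$s_i$ as above. As $G$ has an edge, $\rho>0$, and hence $s=s_0+\cdots+s_t>0$.
Call $u\in V(G_i)$ a \emph{peak} of $G_i$ with \emph{sign} $\eps\in\{1,-1\}$ if
$\eps\mb x_i(u)=s_i$.

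Both inequalities in~\eqref{e-chain} are tight for every choice of the peaks
$v_i$ and their signs $\eps_i$. In particular, $C\T C\mb y=\rho\mb y$ by
Lemma~\ref{lem}. The restriction of $C\mb y$ to the copy of $G_i$ is
$\eps_i\mb x_i+(s-s_i)\mb e_{v_i}$, so the $i$th block of this equation reads
\[
M_i^{1/2}\bigl(\mb x_i+\eps_i(s-s_i)\mb e_{v_i}\bigr)=\rho\mb y_i.
\]
Multiplying by $M_i^{1/2}$, we find that every peak $u$ of $G_i$ with sign
$\eps$ satisfies
\begin{equation}\label{e-peak}
(\rho I-M_i)\mb x_i=\eps(s-s_i)M_i\mb e_u.
\end{equation}

\medskip
\noindent\textbf{Claim 1.}
\emph{Every $s_i$ is positive. Any two pieces share a vertex, and it is a peak
of both, with the same sign.}

\begin{proof}[Proof of Claim 1]
If $s_i=0$, then $\mb x_i=0$ and every vertex of $G_i$ is a peak,
so~\eqref{e-peak} gives $M_i=0$. This is impossible, as every piece has an edge.
Tightness in~\eqref{e-chain} now gives
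$\langle\mb x_i,\mb x_j\rangle=s_is_j>0$ for $i\ne j$. So $G_i$ and $G_j$ meet,
and their only common vertex $u$ satisfies $\mb x_i(u)\mb x_j(u)=s_is_j$. The
claim follows.
\end{proof}

\noindent\textbf{Claim 2.}
\emph{If $u\ne w$ are peaks of $G_i$ with signs $\eps$ and $\eps'$, then they
form a $K_2$ component of $G_i$, and $\alpha=\eps\eps'$.}

\begin{proof}[Proof of Claim 2]
We have $s-s_i>0$ by Claim~1 and $t\ge1$, so~\eqref{e-peak} gives
$\eps M_i\mb e_u=\eps'M_i\mb e_w$. Comparing the entries at $u$ and at $w$
yields
\[
d_{G_i}(u)=d_{G_i}(w)=\eps\eps'\alpha\,A(G_i)_{uw}\le1.
\]
If $d_{G_i}(u)=0$, then row $u$ of $M_i$ vanishes and~\eqref{e-peak} gives
$\rho\,\mb x_i(u)=0$, contrary to $s_i>0$. So the common value is $1$, which
proves the claim.
\end{proof}

By Claim~1, each piece $G_i$ with $i\ge1$ is an edge $u_iw_i$, where $u_i$ is a
peak of $H$ and $w_i\notin V(H)$. If all the $u_i$ are the same vertex $v$, then
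$G=H_v^t$ and (i) holds.

Otherwise we may suppose that $u_1\ne u_2$. Then $u_1u_2$ is a $K_2$ component
of $H$ by Claim~2, and $w_1=w_2=:w$ because $G_1$ meets $G_2$. A third edge
$u_3w_3$ would have to meet both $u_1w$ and $u_2w$, forcing $w_3=w$ and
$u_3\notin\{u_1,u_2\}$. Claim~2 would then make $u_1u_3$ a component of $H$ as
well, which is absurd. Hence $t=2$.

Each of the three pieces contains one edge of the triangle $u_1u_2w$. By
Claim~1, each vertex of the triangle is a peak with the same sign in its two
pieces. By Claim~2, any two of these three signs have product $\alpha$.
Multiplying the three products gives $\alpha^3=1$, so $\alpha=1$ and the signs
all agree. For a triangle vertex $u$ in $G_i$, the entry of~\eqref{e-peak} at
$u$ now says that $(\rho-2)s_i=s-s_i$. Summing over $i=0,1,2$ gives $\rho=4$.
Finally, some $H_v^2$ contains $K_{1,\Delta(H)+2}$, so $\Delta(H)+3\le\rho=4$.
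Thus $\Delta(H)=1$ and (ii) holds.

\medskip
\noindent\textbf{Sufficiency.}
In case (i) there is nothing to prove. In case (ii), $G$ contains a triangle,
while each component of each $H_v^2$ is a subgraph of $K_{1,3}$. Hence
$q(G)\ge4\ge\max_vq(H_v^2)$, and~\eqref{e-main} is an equality.
\end{proof}

\section{The analogue for several subgraphs}\label{sec-4}

A \emph{coalescence} of graphs $G_0,\ldots,G_t$ is formed from disjoint copies
of them by choosing one vertex in each and identifying the chosen vertices.
Theorem~\ref{thm-main} compares $G$ with the coalescences of $H$ and $t$ single
edges. Such a comparison can fail for an arbitrary partition of $E(G)$.

\begin{example}
Let $G$ be the cycle of length four, and let $G_0$ and $G_1$ be its two perfect
matchings. Every coalescence $G^*$ of $G_0$ and $G_1$ has components $K_{1,2}$,
$K_2$ and $K_2$. Thus $q(G^*)=3<4=q(G)$.
\end{example}

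The comparison does hold when the subgraphs overlap in single vertices.

\begin{theorem}
Let $|\alpha|\le1$, and let $G_0,\ldots,G_t$ be subgraphs of $G$, each with at
least one vertex, that together contain every edge of $G$. If any two of them
share at most one vertex, then $\rho_\alpha(G)\le\rho_\alpha(G^*)$ for some
coalescence $G^*$ of $G_0,\ldots,G_t$.
\end{theorem}

\begin{proof}
Every edge of $G$ lies in exactly one $G_i$. Use these subgraphs as the pieces
in the proof of Theorem~\ref{thm-main}. There, the form of the pieces served
only to show that they pairwise share at most one vertex and to recognize their
coalescence $G^*$ at $v_0,\ldots,v_t$ as $H_{v_0}^t$. So~\eqref{e-chain} holds
with $G^*$ in place of $H_{v_0}^t$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM}
W.N. Anderson, T.D. Morley, Eigenvalues of the Laplacian of a graph,
\emph{Linear Multilinear Algebra} 18 (1985) 141--145.

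\bibitem{BH}
A.E. Brouwer, W.H. Haemers, \emph{Spectra of Graphs}, Springer, New York, 2012.

\bibitem{CLL}
H. Chen, J. Li, X. Lv, Proofs of Li, Wang and Guo's conjectures on (signless)
Laplacian spectral radius, arXiv:2610.29048, 2026.

\bibitem{HZ}
Y. Hong, X.-D. Zhang, Sharp upper and lower bounds for largest eigenvalue of the
Laplacian matrices of trees, \emph{Discrete Math.} 296 (2005) 187--197.

\bibitem{HJ}
R.A. Horn, C.R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University
Press, Cambridge, 2013.

\bibitem{LWG}
Li, Wang and Guo (2026), Conjectures 1 and 2, Theorem 18 and Section 4, as cited
in~\cite{CLL}.

\end{thebibliography}

\end{document}
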